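# Convexity, Uniqueness and Robustness of the MLEs of $s$-concave Densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that maximum likelihood estimation of an $s$-concave density on $\mathbb R^d$ is a convex program in the logarithms of the fitted values when $-1/(d+1)\le s<0$. The threshold corresponds to Cauchy tails and is sharp. It follows that the likelihood can be maximized, to any given accuracy, in time polynomial in the sample size and the dimension. The uniqueness conjecture of Seregin and Wellner turns out to hold for all data sets exactly when $s>-1/(d+1)$. For $-1/(d+1)<s<0$ we also determine the behavior of the estimator outside the model. Every distribution satisfying a subspace condition has a unique $s$-concave projection, with no moment assumption. The projection is continuous under weak convergence, and its breakdown point is $|s|$.

## 1. Introduction and overview

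### 1.1. Preliminary definitions and notation

For $s<0$, a density $p$ on $\mathbb R^d$ is *$s$-concave* if
$$p=V^{-r},\qquad r=-1/s,$$
where $V:\mathbb R^d\to[0,\infty]$ is convex and closed (lower semicontinuous). For $s=0$ the requirement is that $\log p$ be concave, and for $s>0$ that $p^s$ be concave on the support. We always take the upper semicontinuous version, and write $\mathcal P_{d,s}$ for the resulting class.

The classes grow as $s$ decreases. The multivariate $t_\nu$ density lies in $\mathcal P_{d,s}$ when $s\le-1/(d+\nu)$. Thus $\mathcal P_{d,-1/(d+1)}$ contains all log-concave densities and all $t_\nu$ densities with $\nu\ge1$.

Throughout we put
$$a=r-d-1 .$$
For negative $s$, we have $a>-1$ if and only if $s>-1/d$, and $a\ge0$ if and only if $s\ge-1/(d+1)$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $|A|$ for volume, and $\|p-q\|_{TV}=\int(p-q)_+$. The empirical measure of $X_1,\dots,X_n$ is $\mathbb P_n$.

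### 1.2. Motivations and rationale

Three facts make the log-concave maximum likelihood estimator (MLE) usable. It is the unique solution of a convex program. It can be computed in polynomial time. When the model is wrong, it converges to a well-defined projection of the true distribution. Its weakness lies in the tails. It cannot fit polynomial decay, and since its mean is the sample mean, one outlier can move it arbitrarily far.

The classes with $s<0$ allow heavy tails, but to our knowledge none of the three facts has been available for them. The geometric mean of two $s$-concave densities need not be $s$-concave, and the negative log-likelihood $r\int\log V\,d\mathbb P_n$ is concave in $V$ instead of convex. To obtain a convex problem, Koenker and Mizera [15] replaced the likelihood by a Rényi divergence.

Doss and Wellner [6] proved that the univariate $s$-concave MLE has Hellinger rate $n^{-2/5}$. Their paper records all three gaps: uniqueness in Section 2, behavior outside the model in Section 3, and computation in Section 5.2.

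### 1.3. Review of progress on the statistical side

**1.3.1. Log-concave densities.** Cule, Samworth and Stewart [5] proved uniqueness and reduced the problem to a convex program in $n$ variables. Axelrod et al. [1] solved that program in time polynomial in $n$ and $d$. Dümbgen, Samworth and Schuhmacher [8] constructed the projection for distributions with a first moment. They showed that it is continuous in the Wasserstein metric but not under weak convergence. Barber and Samworth [2] made the continuity quantitative. Global rates are given in [14, 16].

**1.3.2. $s$-concave densities.** Seregin and Wellner [21] proved existence and consistency of the MLE for $s>-1/d$, and conjectured that it is unique whenever it exists. Rates within the model are given in [6, 11]. Han and Wellner [12] developed a projection theory for the Rényi estimator when $-1/(d+1)<s<0$, under a first moment assumption. They noted that no continuity property was known for the likelihood projection.

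**1.3.3. The multivariate $t$ model.** The parametric theory suggests what to expect. For $\nu>1$, the $t_\nu$ likelihood estimates of location and scatter exist and are unique under a condition on the mass of affine subspaces [13]. They are weakly continuous [7] and have positive breakdown point [9]. The results below are nonparametric counterparts of these facts, with $\nu=r-d$.

### 1.4. What we do here

We use the values of $\log p$ at the data points as coordinates. In these coordinates the problem is convex for $s\ge-1/(d+1)$. This is not a pointwise property: on each simplex where $V$ is affine, $\log p(x)$ is a *concave* function of the vertex coordinates. Convexity appears only after integration over the simplex.

We obtain the following classification.

| Range of $s$ | The MLE |
|---|---|
| $s>-1/(d+1)$ | solves a convex program and is unique |
| $s=-1/(d+1)$ | solves a convex program but need not be unique |
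| $-1/d<s<-1/(d+1)$ | the program need not be convex, and the MLE need not be unique |
| $s\le-1/d$ | does not exist |

Convexity gives a polynomial-time algorithm. A quantitative form of it (Theorem 3.2) bounds the distance from any competitor to the MLE by the competitor's loss of likelihood. That inequality leads to the projection theory and to rates of convergence under misspecification. So, throughout the range covered by the Rényi theory of [12], the likelihood itself is tractable, and it needs no moments.

Several ingredients come from earlier work.

- The finite-dimensional reduction follows [5], and our use of triangulations parallels [19].
- The passage to $\mathbb R^{d+1}$ is familiar from the $t$ model [13].
- Formula (7.2) is the Euler transformation of a Dirichlet average [4].
- In the case $a=0$, Theorem 3.1 is essentially Saroglou's dual log-Brunn–Minkowski inequality [20].
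- The stochastic gradient scheme is adapted from [1], the smoothing step from [2], and the compactness argument from work on the logarithmic Minkowski problem [3].

Section 2 treats existence and the finite-dimensional reduction. Section 3 states the results on convexity, uniqueness and computation, and Section 4 those on general distributions. Section 5 lists open problems. Sections 6 and 7 contain the proofs.

## 2. Maximum likelihood estimators: basic properties

Let $Q=\sum_{i=1}^m\pi_i\delta_{x_i}$ be a probability measure with distinct atoms and positive weights. The main example is $Q=\mathbb P_n$. An *MLE for $Q$* is a maximizer over $\mathcal P_{d,s}$ of
$$\ell(p,Q)=\int\log p\,dQ .$$

If $s\le-1/d$ there is no MLE. To see this, restrict $V=\eta+|x-x_1|$ to a ball containing the atoms and let $\eta\to0$. Then $\int V^{-r}=O(\log(1/\eta))$, while $\int\log V^{-r}dQ\ge r\pi_1\log(1/\eta)-O(1)$. This covers the case $d=1$, $s=-1$, which was left open in [6]. From now on $-1/d<s<0$ unless stated otherwise.

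We use the following condition on a probability measure $P$. It is the condition of [13] for the $t_{r-d}$ model.

**Assumption 2.1.** For every affine subspace $H$ with $0\le\dim H<d$,
$$P(H)<1-\frac{d-\dim H}{r},\qquad\text{that is,}\qquad rP(H)<\dim H+1+a .$$

Every distribution with a density satisfies it.

Suppose that the atoms of $Q$ affinely span $\mathbb R^d$. For $u\in\mathbb R^m$ let
$$V_u(x)=\min\Big\{\sum_i\lambda_ie^{-u_i}:\ \lambda\ge0,\ \sum_i\lambda_i=1,\ \sum_i\lambda_ix_i=x\Big\},\tag{2.1}$$
with $V_u=\infty$ off the convex hull of the atoms. This is the largest convex function satisfying $V_u(x_i)\le e^{-u_i}$ for all $i$. Put
$$Z(u)=\int V_u^{-r},\qquad p_u=\frac{V_u^{-r}}{Z(u)},\qquad G(u)=\log Z(u)-r\sum_i\pi_iu_i .$$
The function $G$ is Lipschitz, and is unchanged when a constant is added to all coordinates.

**Proposition 2.1.** *We have $\ell(p_u,Q)\ge-G(u)$ for all $u$, and $\sup_p\ell(p,Q)=-\inf_uG(u)$. The MLEs are exactly the densities $p_u$ for which $u$ minimizes $G$. At a minimizer, $V_u(x_i)=e^{-u_i}$ for all $i$.*

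*Proof.* The first inequality follows from $V_u(x_i)\le e^{-u_i}$, and is strict unless all these are equalities. Conversely, let $p=V^{-r}$ have finite log-likelihood, and put $u_i=-\log V(x_i)$. Then $V_u\ge V$, so $Z(u)\le1$ and $\ell(p,Q)\le-G(u)$. Equality forces $V=V_u$ almost everywhere, and hence everywhere, since both functions are closed and convex. ∎

Let $\Lambda$ be the logarithm of the ratio between the volume of the convex hull of the atoms and the least volume of a nondegenerate simplex with vertices among them. Let
$$\mu=\min\Big\{r\min_i\pi_i,\ \min_H\big(\dim H+1+a-rQ(H)\big)\Big\},$$
where $H$ runs over the proper affine subspaces.

**Proposition 2.2.** *If $Q$ satisfies Assumption 2.1, then an MLE exists, and every minimizer of $G$ satisfies*
$$\max_iu_i-\min_iu_i\le\{\Lambda+r\log(d+1)\}/\mu .$$
*If $rQ(H)>\dim H+1+a$ for some proper affine subspace $H$, then the likelihood is unbounded.*

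For $a\ge0$ and $n\ge d+2$ points in general position, the measure $\mathbb P_n$ has $\mu\ge1/n$. Indeed, a subspace of dimension $k<d$ contains at most $k+1$ of the points, and
$$k+1+a-\frac{r(k+1)}n=(k+1)\Big(1-\frac{d+1}n\Big)+a\Big(1-\frac{k+1}n\Big)\ge\frac1n .$$

## 3. Main results: convexity, uniqueness and computation

**Theorem 3.1.** *If $-1/(d+1)\le s<0$, then $G$ is convex on $\mathbb R^m$.*

Above the threshold, convexity can be made quantitative.

**Theorem 3.2.** *Let $-1/(d+1)<s<0$, and let $\hat p=\hat V^{-r}$ be an MLE for $Q$. For $q\in\mathcal P_{d,s}$ put $\Delta=\ell(\hat p,Q)-\ell(q,Q)$. Then, for every set $A\subset\mathbb R^d$,*
$$\|\hat p-q\|_{TV}\le C\left(\Delta\int_A\frac{\hat V}{\min\hat V}\,dQ\right)^{1/2}+rQ(A^c),\tag{3.1}$$
*where $C$ depends only on $d$ and $s$. In particular, the MLE is unique whenever it exists.*

For $s\ge0$ the situation is elementary. There $\sqrt{pq}$ is $s$-concave whenever $p$ and $q$ are, which gives convexity. Its integral is less than one unless $p=q$, which gives uniqueness.

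**Theorem 3.3.** *Let $-1/(d+1)\le s<0$ and $0<\epsilon<1$, and let $X_1,\dots,X_n$ be in general position, with $n\ge d+2$. There is a randomized algorithm which, with probability at least $0.9$, returns $u\in\mathbb R^n$ such that*
$$\ell(p_u,\mathbb P_n)\ge\max_{p\in\mathcal P_{d,s}}\ell(p,\mathbb P_n)-\epsilon,$$
*together with the value of $Z(u)$ up to a factor $1\pm\epsilon$. The number of real arithmetic operations and of linear programs of the form (2.1) that it uses is bounded by a fixed polynomial in $n$, $d$, $r$, $\Lambda$ and $1/\epsilon$.*

For data with $b$-bit integer coordinates, $\Lambda=O(d(b+\log d))$. The next theorem shows that the thresholds in Theorems 3.1 and 3.2 cannot be lowered.

**Theorem 3.4.**

*(i) If $s=-1/(d+1)$, then any $d+1$ affinely independent points have a continuum of MLEs.*

*(ii) If $-1/d<s<-1/(d+1)$, then there are arbitrarily large sets of distinct points for which an MLE exists but is not unique, and for which $G$ is not convex.*

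## 4. Main results: general distributions

In this section $-1/(d+1)<s<0$. For every $p\in\mathcal P_{d,s}$, the function $\langle x\rangle^rp(x)$ is bounded (Lemma 7.1). Hence
$$L(p,P)=\int\log\{\langle x\rangle^rp(x)\}\,dP(x)\in[-\infty,\infty)$$
is defined for *every* probability measure $P$. If $\int\log\langle x\rangle\,dP<\infty$, it differs from $\int\log p\,dP$ by a constant.

Let $\theta(x)=(x,1)/\langle x\rangle$, a point of the unit sphere in $\mathbb R^{d+1}$. Define
$$\mathsf d(P,Q)=\sup\Big\{\int f(\theta(x))\,d(P-Q)(x):\ f\text{ is 1-Lipschitz}\Big\}.$$
This distance metrizes weak convergence on $\mathbb R^d$.

**Theorem 4.1.** *Let $P$ satisfy Assumption 2.1. Then $L(\cdot,P)$ has a finite maximum over $\mathcal P_{d,s}$, attained at a unique density $p_P^*$.*

*Moreover, there are constants $C$ and $\delta_0\in(0,1/4]$, depending only on $P$ and $s$, with the following property. If $\mathsf d(P,Q)\le\delta\le\delta_0$ with $\delta>0$, then $Q$ satisfies Assumption 2.1, and for every $\tau\ge1$,*
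$$\|p_P^*-p_Q^*\|_{TV}\le C\Big\{\tau^{1/2}\delta^{1/4}\log^{1/2}(1/\delta)+P(|x|>\tau)\Big\}.\tag{4.1}$$
*In particular, $P\mapsto p_P^*$ is continuous from weak convergence to total variation.*

If $P$ has an $s$-concave density, then $p_P^*$ is that density, by nonnegativity of the Kullback–Leibler divergence. Assumption 2.1 is necessary apart from cases of equality, since the second part of Proposition 2.2 holds for $L(\cdot,P)$ as well.

Now let $X_1,X_2,\dots$ be independent with law $P$, and put
$$D_n=\sup_{A\text{ convex}}|\mathbb P_n(A)-P(A)|,\qquad \omega_n=n^{-1}+\min\{\mathsf d(\mathbb P_n,P)^{1/2},D_n\}.$$

**Corollary 4.1.** *Let $P$ satisfy Assumption 2.1. Almost surely, the MLE $\hat p_n$ exists and is unique for all large $n$, and $\|\hat p_n-p_P^*\|_{TV}\to0$. If also $\int|x|^\kappa dP<\infty$ for some $\kappa>0$, then*
$$\|\hat p_n-p_P^*\|_{TV}=O_p\big((\omega_n\log^2n)^{\kappa/(2\kappa+1)}\big).$$

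For every $P$ we have $E\,\mathsf d(\mathbb P_n,P)=O(n^{-1/\max(d,2)}\log n)$, by [10] applied on the hemisphere. Any positive moment therefore gives a polynomial rate. When $d=1$ we have $D_n=O_p(n^{-1/2})$ for every $P$. When $d\ge4$ and $P$ has a bounded density and bounded support, $D_n=O_p(n^{-2/(d+1)})$ [11, 16], and the rate is $n^{-1/(d+1)+o(1)}$.

**Remark 4.1.** Under the moment assumption, the output of Theorem 3.3 with $\epsilon=n^{-3-2/\kappa}$ is within $O_p(1/n)$ of $\hat p_n$ in total variation whenever the algorithm succeeds. Indeed, Lemma 7.4(iii) gives $\hat V(X_i)/\min\hat V\le Cn\langle X_i\rangle$ for large $n$, and we apply (3.1) with $A=\mathbb R^d$. For $d=1$, the computed estimator thus inherits the Hellinger rate $n^{-2/5}$ of [6].

The last result identifies the breakdown point.

**Theorem 4.2.** *Let $P$ give no mass to any hyperplane, and let $Q=(1-\epsilon)P+\epsilon P'$.*

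*(i) If $\epsilon<|s|$, then $Q$ satisfies Assumption 2.1 for every $P'$, and $p_Q^*\le C\langle x\rangle^{-r}$ with $C$ independent of $P'$.*

*(ii) If $\epsilon>|s|$, then no such bound holds, even over uniform distributions $P'$ on unit balls.*

Thus the index $s$ has a second meaning: $|s|$ is the fraction of arbitrary outliers that the estimator tolerates.

## 5. Summary, further problems, and prospects

The $s$-concave MLE shares the convexity, uniqueness and computability of the log-concave MLE for all tails lighter than the Cauchy, and for $s<0$ it is also robust. Several questions remain.

### 5.1. Tails heavier than the Cauchy

The examples in Theorem 3.4(ii) are symmetric. We do not know whether the MLE is almost surely unique for continuous data when $-1/d<s<-1/(d+1)$. We also do not know whether its computation is NP-hard in that range.

### 5.2. Sharp rates outside the model

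We make no claim that the exponents in (4.1) and Corollary 4.1 are optimal. Their dependence on $\kappa$ comes from simplices on which $\hat V$ varies by a large factor, and the proof treats each such simplex separately. Using the adjacency between simplices might reduce this dependence.

### 5.3. Practical algorithms

The polynomial in Theorem 3.3 has high degree. In low dimensions, formula (7.2) gives the objective and its subgradients from a single convex hull computation. For integer $a$, the integral over a simplex is a polynomial in the variables $e^{u_i}$. Existing log-concave solvers should be adaptable to this setting.

## 6. Main results: proofs

The proofs use the four lemmas of Section 7, which do not depend on them.

A *triangulation* $T$ will mean a family of $d$-simplices with vertices among the $x_i$, having disjoint interiors and covering the convex hull of the $x_i$. We identify a simplex $\sigma$ with the set of indices of its vertices. Let $V_{T,u}$ be the function that is affine on each $\sigma\in T$ and takes the value $e^{-u_i}$ at its vertex $x_i$. Put $Z_T(u)=\int V_{T,u}^{-r}$.

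By (2.1), $V_u\le V_{T,u}$. Equality holds if $T$ is obtained by triangulating the projections of the lower facets of the polytope $\operatorname{conv}\{(x_i,e^{-u_i})\}$. Therefore
$$Z(u)=\max_TZ_T(u).\tag{6.1}$$

**Proof of Theorem 3.1.** By Lemma 7.2,
$$Z_T(u)=\sum_{\sigma\in T}|\sigma|\,E\exp\Big\{\sum_{i\in\sigma}u_i+a\log\sum_{i\in\sigma}\beta_ie^{u_i}\Big\},$$
where $\beta$ is uniform on the probability simplex. Since $a\ge0$, the exponent is convex in $u$. Hölder's inequality then shows that $\log Z_T$ is convex. By (6.1), so is $\log Z$. ∎

**Proof of Proposition 2.2.** Under Assumption 2.1, the atoms span $\mathbb R^d$ and $\mu>0$. Fix $u$. Go through the atoms in decreasing order of $u_i$, keeping each one that enlarges the affine hull of those already kept. This produces a simplex $\sigma$ containing an index at which $u$ is maximal. For $y<\max u$, the number of $i\in\sigma$ with $u_i>y$ is $1+\dim H_y$, where $H_y$ is the affine hull of $\{x_i:u_i>y\}$. Hence
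$$\sum_{i\in\sigma}u_i+a\max u-r\sum_i\pi_iu_i=\int_{\min u}^{\max u}\big[1+\dim H_y+a-rQ\{x_i:u_i>y\}\big]\,dy .$$
The integrand is at least $\mu$. This holds by definition if $H_y$ is proper. Otherwise the integrand is at least $r\min_i\pi_i$, because some atom is omitted.

Next, for positive $t_i$,
$$E\Big(\sum_i\beta_it_i\Big)^a\ge(d+1)^{-r}(\max_it_i)^a .$$
This is immediate for $a\le0$. For $a>0$ it follows from $E\beta_1^a\ge E\beta_1^r\ge(d+1)^{-r}$. Applying (7.2) to $\sigma$ now gives
$$G(u)\ge\log|\sigma|-r\log(d+1)+\mu(\max u-\min u).$$
Since $G(0)$ is the logarithm of the volume of the convex hull, the first assertion follows.

For the second assertion let $k=\dim H$, and take $V=\eta\langle x\rangle+\operatorname{dist}(x,H)$ with $\eta<1$. Integrating first in the directions orthogonal to $H$, and using $r>d$, gives $\int V^{-r}\le C\eta^{d-k-r}$. Also $\langle x\rangle/V$ equals $1/\eta$ on $H$ and is bounded below uniformly in $x$ and $\eta$. For any probability measure $P$, the normalized density $p$ therefore satisfies
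$$L(p,P)\ge\{rP(H)-k-1-a\}\log(1/\eta)-C .$$
Let $\eta\to0$. ∎

**Proof of Theorem 3.2.** Since an MLE exists, the atoms span $\mathbb R^d$. By Proposition 2.1, $\hat V=V_{\hat u}$ for a minimizer $\hat u$ of $G$ with $Z(\hat u)=1$ and $\hat V(x_i)=e^{-\hat u_i}$.

**Step 1: The optimality condition.** Call $T$ *active* if $Z_T(\hat u)=1$. In that case $V_{T,\hat u}=\hat V$ almost everywhere. The point $\hat u$ minimizes the maximum of the finitely many smooth functions $\log Z_T(u)-r\sum\pi_iu_i$. So zero is a convex combination of the gradients of the active ones. Equivalently, there is a random active triangulation $T$ with
$$E\,\nabla\log Z_T(\hat u)=r\pi .$$

Let $X$ have density $\hat p$ and be independent of $T$. Let $\sigma\in T$ be the simplex containing $X$, and let $(\lambda_i)_{i\in\sigma}$ be the barycentric coordinates of $X$. For $v\in\mathbb R^m$ put
$$w=\log\sum_{i\in\sigma}\lambda_ie^{v_i},\qquad \xi=\sum_{i\in\sigma}v_i+aw .$$
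Lemma 7.2 gives
$$Z_T(\hat u+v)=E[e^\xi\mid T].\tag{6.2}$$
Differentiating at $v=0$, we obtain
$$r\pi_i=E\big[(1+a\lambda_i)1\{i\in\sigma\}\big].\tag{6.3}$$
In particular, $\Pr(i\in\sigma)\le r\pi_i$.

**Step 2: A lower bound for $\Delta$.** We may assume $\Delta<\infty$. Write $q=W^{-r}$, and define $v$ by $W(x_i)=e^{-\hat u_i-v_i}$. Convexity of $W$ gives $W\le V_{T,\hat u+v}$. Hence
$$Ee^\xi\le1,\qquad \frac{q(X)}{\hat p(X)}\ge\exp\big(r\min_{i\in\sigma}v_i\big).\tag{6.4}$$

Let $\phi(y)=e^y-1-y$. Since $\sum_{i\in\sigma}\lambda_ie^{v_i-w}=1$, we have
$$w-\sum_{i\in\sigma}\lambda_iv_i=\sum_{i\in\sigma}\lambda_i\phi(v_i-w).$$
By (6.3) and (6.4),
$$\Delta=-r\sum_i\pi_iv_i=-E\xi+aE\Big[w-\sum_{i\in\sigma}\lambda_iv_i\Big]\ge E\,\Gamma,\tag{6.5}$$
where
$$\Gamma=\phi(\xi)+a\sum_{i\in\sigma}\lambda_i\phi(v_i-w)\ge0 .$$

**Step 3: From $\Gamma$ to $v$.** Put $\zeta=1\wedge r\max_{i\in\sigma}|v_i|$. For each $j\in\sigma$,
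$$rv_j=\xi-\sum_{i\in\sigma}(v_i-w)+r(v_j-w).$$
Also $\phi(y)\ge e^{-1}(1\wedge|y|)^2$ for all real $y$. Since $a>0$, these two facts give
$$\zeta^2\min_{i\in\sigma}\lambda_i\le C\,\Gamma .\tag{6.6}$$

Let $t_i=1/\hat V(x_i)$ and $\chi=\max_{i\in\sigma}\hat V(x_i)/\min\hat V$. Condition on $(T,\sigma)$. By Lemma 7.2 we may write $\lambda_i=\beta_it_i/\sum_j\beta_jt_j$, where $\beta$ has density proportional to $(\sum_j\beta_jt_j)^a$ on the probability simplex.

The event $\{\min_i\beta_i\ge1/(2d+2)\}$ has probability $2^{-d}$ under the uniform law. On it, $\sum_j\beta_jt_j\ge\max_jt_j/(2d+2)$. Its conditional probability is therefore at least $2^{-d}(2d+2)^{-a}$. On this event we also have $\min_i\lambda_i\ge1/\{(2d+2)\chi\}$. Since $\zeta$ and $\chi$ depend only on $\sigma$, (6.5) and (6.6) yield
$$E[\zeta^2/\chi]\le C\Delta .$$

**Step 4: Conclusion.** Let $\mathcal A$ be the event that all vertices of $\sigma$ lie in $A$. By (6.4) and the Cauchy–Schwarz inequality,
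$$\|\hat p-q\|_{TV}=E\Big(1-\frac{q(X)}{\hat p(X)}\Big)_+\le E\zeta\le\big(E[\zeta^2/\chi]\;E[\chi1_{\mathcal A}]\big)^{1/2}+\Pr(\mathcal A^c).$$
The bound $\Pr(i\in\sigma)\le r\pi_i$ gives
$$E[\chi1_{\mathcal A}]\le r\int_A\frac{\hat V}{\min\hat V}\,dQ,\qquad\Pr(\mathcal A^c)\le rQ(A^c).$$
This proves (3.1). Uniqueness is the case $\Delta=0$, $A=\mathbb R^d$. ∎

**Proof of Theorem 3.3.** We use the sampling and integration algorithms of Lovász and Vempala [17] in the following form. Let $f$ be a log-concave function on $\mathbb R^k$ whose values can be computed. Suppose that $f$ vanishes outside a known ball of radius $R_1$, and is at least $(\max f)/R_2$ on a known ball of radius $1/R_3$, where each $R_j\ge2$. Then one can sample from $f/\int f$ with total variation error $\delta$, and compute $\int f$ with relative error $\epsilon$ and failure probability $\delta$. The cost is polynomial in $k$, $\log(R_1R_2R_3)$, $1/\epsilon$ and $1/\delta$.

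By Proposition 2.2, $G$ has a minimizer in $[0,S]^n$, where $S=n\{\Lambda+r\log(d+1)\}$. Apply the affine map sending $X_1,\dots,X_{d+1}$ to $0,e_1,\dots,e_d$. By Cramer's rule, all coordinates of the data are then at most $e^\Lambda$ in absolute value.

The body associated with $V_u$ in Lemma 7.1 is
$$K_u=\operatorname{conv}\{0,\ e^{u_i}(X_i,1):i\le n\}.$$
For $u\in[0,S]^n$, it contains the simplex with vertices $0$, $(0,1)$ and $(e_j,1)$, and it lies in the ball of radius $\sqrt{d+1}\,e^{S+\Lambda}$. Membership in $K_u$ is decided by the linear program (2.1). Since $a\ge0$, the function $f(z,t)=t^a1_{K_u}(z,t)$ is log-concave. It meets the conditions above with $\log(R_1R_2R_3)$ polynomial in $n,d,r,\Lambda$. By Lemma 7.1, we can therefore sample from $p_u$ and estimate $Z(u)$ at polynomial cost.

Let $\lambda(x)$ be any measurable choice of solution to (2.1). Define the probability vector
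$$\gamma_i(x)=\lambda_i(x)e^{-u_i}/V_u(x).$$
Then $V_{u+v}\le V_u\sum_i\gamma_ie^{-v_i}$. If $X$ has density $p_u$, it follows that
$$\log Z(u+v)-\log Z(u)\ge\log E\Big(\sum_i\gamma_i(X)e^{-v_i}\Big)^{-r}=r\,E\gamma(X)\cdot v+O(|v|^2).$$
By Theorem 3.1, $r\{\gamma(X)-\pi\}$ is thus an unbiased estimate of a subgradient of $G$ at $u$. Its norm is at most $2r$.

Run $N$ steps of projected stochastic subgradient descent on $[0,S]^n$. With the standard constant step size, the average $\bar u$ of the iterates satisfies [18]
$$EG(\bar u)-\min G\le2rS\sqrt{n/N}.$$
Take $N=\lceil n(40rS/\epsilon)^2\rceil$. Then $G(\bar u)\le\min G+\epsilon$ with probability at least $0.95$. Sampling with error $1/(100N)$ at each step loses at most $0.01$ in probability, and estimating $Z(\bar u)$ loses another $0.01$. Proposition 2.1 completes the proof. ∎

**Proof of Theorem 3.4.** (i) Here $a=0$, $\pi_i=1/r$, and there is a single simplex $\sigma$. Formula (7.2) gives $G\equiv\log|\sigma|$, so every $p_u$ is an MLE.

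(ii) Let $y_0,\dots,y_d$ be the vertices of a regular simplex, and let $U$ be the isometry permuting them cyclically. Take $k$ points $z_1,\dots,z_k$ in general position in the unit ball, with $d/k<1-d/r$. For small $\eta>0$, use the $k(d+1)$ data points
$$U^j(y_0+\eta z_l),\qquad 0\le j\le d,\quad1\le l\le k .$$
A proper affine subspace contains at most $d$ points from each cluster. So Assumption 2.1 holds, and an MLE exists.

For $V=\eta+|x-y_0|$ we have $\int V^{-r}=c\,\eta^{d-r}$. The maximal log-likelihood is therefore at least
$$\Big(\frac r{d+1}-r+d\Big)\log\frac1\eta-C=\frac{d(d+1-r)}{d+1}\log\frac1\eta-C .$$
This tends to infinity as $\eta\to0$, because $r<d+1$.

On the other hand, let $p\in\mathcal P_{d,s}$ be invariant under $U$. Then $p\ge p(X_i)$ on the convex hull of the orbit of $X_i$, whose volume is bounded below as $\eta\to0$. So $\ell(p,\mathbb P_n)\le C$, with $C$ independent of $\eta$.

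For small $\eta$, no MLE is therefore invariant, and the image of an MLE under $U$ is a different MLE. If $G$ were convex, averaging a minimizer over the cyclic group would produce an invariant MLE. ∎

The results of Section 4 follow from the next comparison. The class $\mathcal M(\eta,\mu)$, the radius $R$ and the smoothed bodies $K_\epsilon$ are defined in Section 7.

**Proposition 6.1.** *Let $a>0$. Let $P,Q\in\mathcal M(\eta,\mu)$, with $Q$ finitely supported. Let $p$ be any maximizer of $L(\cdot,P)$, and let $\hat p$ be the MLE for $Q$. Put*
$$W_\epsilon=\sup_K\Big|\int\log\varrho_{K_\epsilon}\,d(P-Q)\Big|,$$
*where the supremum is over bodies $K\subset B(0,R)$ with $M(K)=1$. Then, for $0<\epsilon\le1/2$ and $\tau\ge1$,*
$$\|p-\hat p\|_{TV}\le C\Big\{\big[(\epsilon+W_\epsilon)\,\tau\log(1/\epsilon)\big]^{1/2}+Q(|x|>\tau)\Big\},$$
*where $C$ depends only on $d,s,\eta,\mu$.*

*Proof.* Let $K$ and $\hat K$ be the bodies of $p$ and $\hat p$. They lie in $B(0,R)$ by Lemma 7.3. By (7.1), Lemma 7.4 and the optimality of $p$,
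$$\begin{aligned}L(\hat p,Q)&\le L(p_{\hat K_\epsilon},Q)+C\epsilon\le L(p_{\hat K_\epsilon},P)+C\epsilon+rW_\epsilon\\&\le L(p,P)+C\epsilon+rW_\epsilon\le L(p_{K_\epsilon},Q)+2C\epsilon+2rW_\epsilon .\end{aligned}$$
Apply Theorem 3.2 with $q=p_{K_\epsilon}$, so that $\Delta\le C(\epsilon+W_\epsilon)$, and with
$$A=\{x:|x|\le\tau,\ \varrho_{\hat K}(x)\ge\epsilon\}.$$
We have $\hat V=\langle x\rangle/\varrho_{\hat K}\ge1/R$. Lemma 7.4(iii) gives $Q(A^c)\le Q(|x|>\tau)+C\epsilon$, and also
$$\int_A\hat V\,dQ\le2\tau\int_0^{1/\epsilon}Q(\varrho_{\hat K}<1/y)\,dy\le C\tau\log(1/\epsilon).$$
Finally, $\|p-p_{K_\epsilon}\|_{TV}\le C\epsilon$ by Lemma 7.4(i). ∎

**Proof of Theorem 4.1.** There are $\eta\in(0,1/2]$ and $\mu>0$ with $P\in\mathcal M(2\e{}ta,2\mu)$. To prove this, note first that $P[F_\infty,\eta]\to0$ as $\eta\to0$, which gives the second condition in (7.3). Suppose that the first condition failed along a sequence with $\eta,\mu\to0$. Compactness of the Grassmannian would give a proper nonzero subspace $F$ with
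$$rP(\theta(x)\in F)\ge\dim F+a>0 .$$
Then $H=\{x:\theta(x)\in F\}$ would be an affine subspace of dimension $\dim F-1$ violating Assumption 2.1.

For every $F$ we have $Q[F,\eta]\le P[F,2\eta]+\mathsf d(P,Q)/\eta$. Hence all $Q$ within some distance $\delta_0$ of $P$ lie in $\mathcal M(\eta,\mu)$. They satisfy Assumption 2.1, and by Lemma 7.3 they have maximizers.

Let $p$ and $q$ be any maximizers for $P$ and $Q$. Choose a finitely supported $Q'$ with
$$\mathsf d(P,Q')\le\delta,\qquad Q'(|x|>\tau)\le P(|x|>\tau)+\delta .$$
Apply Proposition 6.1 to the pairs $(P,Q')$ and $(Q,Q')$, with $\epsilon=\sqrt\delta$. In both cases $W_\epsilon\le C\delta/\epsilon$, by Lemma 7.4(ii). The triangle inequality then bounds $\|p-q\|_{TV}$ by the right side of (4.1).

Taking $Q=P$, and letting $\delta\to0$ and then $\tau\to\infty$, proves uniqueness. Continuity follows by the same passage to the limit. ∎

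**Proof of Corollary 4.1.** Almost surely $\mathbb P_n\to P$ weakly, which gives the first assertion. For the rate, apply Proposition 6.1 with $Q=\mathbb P_n$, using one of two choices of $\epsilon$.

With $\epsilon=\max\{n^{-1},\mathsf d(\mathbb P_n,P)^{1/2}\}$, Lemma 7.4(ii) gives $W_\epsilon\le C\epsilon$.

Alternatively take $\epsilon=1/n$, and let $B_n$ be the ball of radius $n^{2/\kappa}$. Then $P(B_n^c)\le Cn^{-2}$, so all observations lie in $B_n$ with probability tending to one. We have $|\log\varrho_{K_\epsilon}|\le C\log n$ everywhere. On $B_n$, this function is the difference of $\log\langle x\rangle$ and the logarithm of a convex function. Both are bounded by $C\log n$ in absolute value there, and both have convex sublevel sets. Integrating over levels gives $W_\epsilon\le C(D_n+n^{-1})\log n$.

Taking the better choice, and using Markov's inequality, we find that with probability tending to one, for all $\tau\ge1$,
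$$\|\hat p_n-p_P^*\|_{TV}\le C\Big\{(\tau\omega_n\log^2n)^{1/2}+\tau^{-\kappa}\int|x|^\kappa d\mathbb P_n\Big\}.$$
Take $\tau=\max\{1,(\omega_n\log^2n)^{-1/(2\kappa+1)}\}$. ∎

**Proof of Theorem 4.2.** (i) The compactness argument in the proof of Theorem 4.1 shows that $\sup_FP[F,\eta]\to0$ as $\eta\to0$, where $F$ runs over proper subspaces. Since $r\epsilon<1$, there are $\eta,\mu>0$ such that $rQ[F,\eta]\le1-\mu$ for all $F$ and all $P'$. Thus $Q\in\mathcal M(\eta,\mu)$, and Lemma 7.3 gives the bound.

(ii) Let $P'$ be uniform on the unit ball centered at $ke_1$. Then $Q$ satisfies Assumption 2.1. Take $V(x)=\langle(x_1/k,x_2,\dots,x_d)\rangle$, so that $\int V^{-r}=ck$. The ratio $\langle x\rangle/V$ is at least $1$ everywhere, and at least $c'k$ on the support of $P'$. Hence
$$\log\sup_x\langle x\rangle^rp_Q^*(x)\ge L(p_Q^*,Q)\ge(r\epsilon-1)\log k-C,$$
which tends to infinity with $k$. ∎

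## 7. Appendix: technical lemmas and inequalities

Write points of $\mathbb R^{d+1}$ as $(z,t)$ with $t\in\mathbb R$. A *body* is a compact convex subset of $\{t\ge0\}$ that contains the origin and has nonempty interior. For a body $K$ put
$$M(K)=r\int_Kt^a\,dz\,dt,\qquad \varrho_K(x)=\max\{y\ge0:y\theta(x)\in K\}.$$

**Lemma 7.1.** *Let $a>-1$. The formula $V=\langle x\rangle/\varrho_K$ is a bijection between bodies and closed convex functions $V\ge0$ with $0<\int V^{-r}<\infty$. Under it, $\int V^{-r}=M(K)$. If $(z,t)$ has density proportional to $t^a1_K$, then $z/t$ has density $p_K=V^{-r}/M(K)$.*

*Proof.* Given $K$, the value $V(x)$ is the gauge of $K$ at $(x,1)$, so $V$ is closed and convex.

Conversely, given $V$, let $K$ be the closure of $\{(z,t):t>0,\ tV(z/t)\le1\}$. The function $tV(z/t)$ is convex and lower semicontinuous on $\{t>0\}$. Hence $K$ is convex and $\varrho_K=\langle x\rangle/V$. The substitution $z=tx$, together with
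$$r\int_0^{1/V}t^{a+d}\,dt=V^{-r},$$
gives the assertions about $M(K)$ and $p_K$. In particular, $K$ has nonempty interior.

If $K$ were unbounded, it would contain the sum of a ball and a ray. The integral of $t^a$ over such a set is infinite, because $a>-1$. So $K$ is a body. ∎

Each $p\in\mathcal P_{d,s}$ thus has a unique body $K$ with $M(K)=1$, and $\langle x\rangle^rp=\varrho_K^r$ is bounded. For any body,
$$L(p_K,P)=r\int\log\varrho_K\,dP-\log M(K).\tag{7.1}$$

**Lemma 7.2.** *Let $V$ be affine on the simplex $\sigma$ with vertices $x_0,\dots,x_d$, and let $V(x_i)=1/t_i>0$. Let $\beta$ be uniform on the probability simplex in $\mathbb R^{d+1}$. Then*
$$\int_\sigma V^{-r}=|\sigma|\,\Big(\prod_it_i\Big)\,E\Big(\sum_i\beta_it_i\Big)^a.\tag{7.2}$$
*If instead $\beta$ has density proportional to $(\sum_i\beta_it_i)^a$, then $\lambda_i=\beta_it_i/\sum_j\beta_jt_j$ are the barycentric coordinates of a point with density proportional to $V^{-r}1_\sigma$.*

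*Proof.* The body of the restriction of $V$ to $\sigma$ is the simplex with vertices $0$ and $t_i(x_i,1)$. Its volume is $|\sigma|\prod_it_i/(d+1)$. A uniform point in it can be written as
$$Y\sum_i\beta_it_i(x_i,1),$$
where $\beta$ is uniform and $Y$ is independent of $\beta$, with density $(d+1)y^d$ on $[0,1]$. The last coordinate of this point is $Y\sum_i\beta_it_i$, and $EY^a=(d+1)/r$. Both claims now follow from Lemma 7.1. ∎

For a linear subspace $F\subset\mathbb R^{d+1}$ put
$$P[F,\eta]=P\{x:\operatorname{dist}(\theta(x),F)\le\eta\},$$
and let $F_\infty=\{t=0\}$. For $\eta\in(0,1]$ and $\mu>0$, let $\mathcal M(\eta,\mu)$ be the set of probability measures such that
$$rP[F,\eta]\le\dim F+a-\mu\quad\text{whenever }1\le\dim F\le d,\qquad rP[F_\infty,\eta]\le1-\mu .\tag{7.3}$$

**Lemma 7.3.** *Let $a\ge0$. There is $R=R(d,s,\eta,\mu)$ such that, for every $P\in\mathcal M(\eta,\mu)$, the function $L(\cdot,P)$ attains a finite maximum and the body of every maximizer lies in $B(0,R)$.*

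*Proof.* For the unit half-ball, (7.1) is a constant $L_0$ not depending on $P$. Let $K$ be any body with $M(K)=1$ and $L(p_K,P)\ge L_0$. We bound its radius.

By John's theorem there is a centered ellipsoid $\mathcal E$ with
$$K\subset K-K\subset\mathcal E\subset\sqrt{d+1}\,(K-K).$$
Let its semi-axes have lengths $e^{b_1}\ge\dots\ge e^{b_{d+1}}$ and unit directions $f_1,\dots,f_{d+1}$. Put $F_k=\operatorname{span}(f_1,\dots,f_k)$ and $\eta'=\eta/(2\sqrt{d+1})$. Let $j$ be the first index for which the $t$-coordinate of $f_j$ has absolute value at least $\eta'$. Such an index exists because the $f_i$ form an orthonormal basis.

If $\operatorname{dist}(\theta(x),F_k)>\eta'$, then $\varrho_K(x)\le e^{b_{k+1}}/\eta'$. Also $\varrho_K\le e^{b_1}$ everywhere. Since the $F_k$ are nested,
$$\log\varrho_K(x)\le\log(1/\eta')+b_{d+1}+\sum_{k=1}^d(b_k-b_{k+1})\,1\{\operatorname{dist}(\theta(x),F_k)\le\eta'\}.$$
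For $k<j$, a unit vector within $\eta'$ of $F_k$ is within $\eta$ of $F_\infty$. So (7.3) gives, for all $1\le k\le d$,
$$rP[F_k,\eta']\le k+a1\{k\ge j\}-\mu .$$
Integrating the previous inequality and summing by parts, we get
$$L_0\le C+\sum_ib_i+ab_j-\mu(b_1-b_{d+1}).\tag{7.4}$$

The Rogers–Shephard inequality $|K-K|\le4^{d+1}|K|$ gives $|K|\ge c\exp(\sum_ib_i)$. The largest $t$-coordinate $t^*$ on $K$ satisfies $t^*\ge ce^{b_j}$. Shrinking $K$ by the factor $1/2$ toward a highest point produces a subset on which $t\ge t^*/2$. Hence
$$1=M(K)\ge c|K|(t^*)^a\ge c\exp\Big(\sum_ib_i+ab_j\Big).$$
Combined with (7.4), this bounds $b_1-b_{d+1}$, and then $b_1$. Thus $K\subset B(0,R)$.

By Blaschke's selection theorem, a maximizing sequence of such bodies has a subsequence $K_l$ converging in the Hausdorff metric to some $K$. Then $M(K)=1$, so $K$ is a body. Also $\limsup_l\varrho_{K_l}\le\varrho_K$ pointwise, and $\varrho_{K_l}\le R$. Fatou's lemma shows that $p_K$ is a maximizer. ∎

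For a body $K$, let $K_\epsilon=(K+B(0,\epsilon))\cap\{t\ge0\}$.

**Lemma 7.4.** *Let $a\ge0$, $K\subset B(0,R)$, $M(K)=1$ and $0<\epsilon\le1$. The following hold with $C=C(d,s,R)$.*

*(i) $\varrho_{K_\epsilon}\ge\max(\varrho_K,\epsilon)$, $\;M(K_\epsilon)\le1+C\epsilon$, and $\|p_K-p_{K_\epsilon}\|_{TV}\le C\epsilon$.*

*(ii) $\log\varrho_{K_\epsilon}(x)$ is a $C/\epsilon$-Lipschitz function of $\theta(x)$.*

*(iii) If $p_K$ maximizes $L(\cdot,P)$, then $P(\varrho_K<y)\le Cy$ for all $y>0$.*

*Proof.* (i) The first claim holds because $0\in K$. Steiner's formula and the monotonicity of intrinsic volumes give $|K_\epsilon\setminus K|\le C\epsilon$. Since $t^a$ is bounded on $K_\epsilon$, the second claim follows. By Lemma 7.1, the total variation distance is at most $1-M(K)/M(K_\epsilon)$, which gives the third.

(ii) The gauge of $K+B(0,\epsilon)$ is $1/\epsilon$-Lipschitz, and is at least $1/(R+1)$ on the unit sphere. Its value at $\theta(x)$ is $1/\varrho_{K_\epsilon}(x)$.

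(iii) We may assume $y\le1/2$. Take $\epsilon=2y$. By (7.1) and part (i),
$$0\ge L(p_{K_\epsilon},P)-L(p_K,P)\ge r(\log2)\,P(\varrho_K<y)-C\epsilon .\qquad∎$$
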